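\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\per}{\operatorname{per}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\si}{\sigma}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Permanental Barrett--Johnson inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A15; Secondary 05E05, 15A45, 15B48, 20C30}

\begin{abstract}
In 1993 Barrett and Johnson showed that averaged products of complementary principal minors of a real positive semidefinite matrix are monotone in the dominance order. Skandera and Soskin proved the same for totally nonnegative matrices and raised the corresponding problem for permanents. In this paper, we prove the permanental analog for totally nonnegative matrices of every order. Using Newton's identities and the trace of a matrix on a weight space, we write each difference as a subtraction-free polynomial in the entries and the $2\times2$ minors. The analog also holds for positive semidefinite matrices with nonnegative entries. For arbitrary Hermitian positive semidefinite matrices we prove it under a gap condition on the smaller partition, which is automatic in rank two, and we prove a multinomial version without any condition. Finally, we show that dominance is not necessary for these inequalities in any order $n\ge 8$.
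\end{abstract}
\maketitle

\section{Introduction}

Let $A=(a_{ij})$ be an $n\times n$ matrix, and let $A[I]$ be its principal submatrix indexed by $I\subseteq[n]=\{1,\dots,n\}$. For Hermitian positive semidefinite $A$, the inequalities of Fischer and of Lieb \cite{Lieb} state that
\begin{equation}\label{e:FL}
\det A\le \det A[I]\det A[I^c],\qquad \per A\ge \per A[I]\per A[I^c].
\end{equation}
Different splittings can be compared after averaging. For a partition $\lambda=(\lambda_1,\dots,\lambda_l)$ of $n$, put $\lambda!=\lambda_1!\cdots\lambda_l!$ and
\begin{equation}\label{e:P}
P_\lambda(A)=\frac{\lambda!}{n!}\sum_{(I_1,\dots,I_l)}\per A[I_1]\cdots\per A[I_l],
\end{equation}
where the sum runs over the ordered set partitions of $[n]$ with $|I_j|=\lambda_j$. We write $\lambda\preceq\mu$ if $\lambda_1+\dots+\lambda_k\le\mu_1+\dots+\mu_k$ for all $k$.

Barrett and Johnson \cite{BJ} proved that the determinantal version of \eqref{e:P} is nonincreasing in this dominance order when $A$ is real and positive semidefinite. Borcea and Br\"and\'en \cite{BB} treated Hermitian matrices by means of stable polynomials. Skandera and Soskin \cite{SS} established the same monotonicity for totally nonnegative matrices, that is, matrices all of whose minors are nonnegative. They also asked for which pairs $(\lambda,\mu)$ the permanental analog
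\begin{equation}\label{e:main}
P_\lambda(A)\le P_\mu(A)
\end{equation}
holds on totally nonnegative or on real positive semidefinite matrices.

When $\lambda$ refines $\mu$, the inequality \eqref{e:main} is clear for matrices with nonnegative entries, and it follows from \eqref{e:FL} for positive semidefinite ones. Refinement does not compare $(2,2)$ with $(3,1)$, and nonnegative entries do not suffice for this pair, as the permutation matrix of $(12)(34)$ shows. For positive semidefinite matrices of order four, all linear inequalities among immanants were determined by Barrett, Hall and Loewy \cite{BHL}. The averages \eqref{e:P} occur in Frenkel's work on $\alpha$-permanents \cite{F}. They also occur in Sra's recent proof of permanental dominance for immanants \cite{Sra}, where it is shown that
\begin{equation}\label{e:Sra}
\per A-P_{(n-b,b)}(A)\ge\frac{n-b}{n-1}\bigl(\per A-P_{(n-1,1)}(A)\bigr).
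\end{equation}

Our main result is the permanental Barrett--Johnson theorem for totally nonnegative matrices (Theorem \ref{t:main}). We show that, whenever $\lambda\preceq\mu$, the difference $n!\,(P_\mu(A)-P_\lambda(A))$ is a polynomial with nonnegative integer coefficients in the entries and the $2\times2$ minors of $A$. Thus no assumption on the larger minors is needed. The same argument proves \eqref{e:main} for all $\lambda\preceq\mu$ when $A$ is positive semidefinite with nonnegative entries.

Let us describe the method. Littlewood's correspondence reduces \eqref{e:main} to the nonnegativity of the immanants attached to the symmetric functions
\begin{equation}\label{e:D}
D_{a,b}=(a+1)h_{a+1}h_{b-1}-b\,h_ah_b,\qquad a\ge b\ge1 .
\end{equation}
These functions are not Schur positive. However, they are sums of products of a power sum and a Schur function with at most two rows. The immanant of such a Schur function is a trace on a weight space, which we compute in the noncrossing basis.

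For a general Hermitian positive semidefinite matrix the power sum immanants can be negative, and we argue differently. A primitive idempotent expresses the immanant of $D_{a,b}$ through an alternating sum of contraction operators. We restrict this sum to the span of the Gram vectors of the smaller block, where it can be diagonalized. For $A$ of rank $r$ this proves \eqref{e:main} for every $\mu\succeq\lambda$, provided that
\begin{equation}\label{e:gap}
\lambda_i-\lambda_{i+1}\ge\min(\lambda_{i+1},r)-2\qquad\text{for all }i
\end{equation}
(Theorem \ref{t:psd}). In particular, the factor $(n-b)/(n-1)$ in \eqref{e:Sra} can be replaced by $1$ for $1\le b\le(n+2)/3$. When the block sizes are drawn from a multinomial distribution, monotonicity holds with no condition (Theorem \ref{t:convex}).

Two parts of the problem are not settled here. We do not know whether \eqref{e:gap} can be dropped for Hermitian matrices of rank at least three. Also, we show that \eqref{e:main} holds in both classes of matrices for certain pairs that are incomparable in the dominance order (Proposition \ref{p:converse}), but we do not classify these additional pairs.

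The paper is arranged as follows. Section 2 recalls the correspondence between symmetric functions and immanants and reduces the problem to \eqref{e:D}. Section 3 gives two formulas for two-row immanants. Section 4 treats matrices with nonnegative entries, and Section 5 treats Hermitian positive semidefinite matrices.

\section{Symmetric functions and immanants}

\subsection{Littlewood's correspondence}
We use the standard notation $h_\lambda,e_\lambda,p_\lambda,m_\lambda,s_\lambda$ and the Hall inner product of \cite{Mac}, with $h_k=0$ for $k<0$. For $\si\in\Sym_n$, let $\rho(\si)$ be its cycle type and put $a_\si=\prod_i a_{i,\si(i)}$. The \emph{immanant} of a homogeneous symmetric function $f$ of degree $n$ is
\[
\Imm_f(A)=\sum_{\si\in\Sym_n}\langle f,p_{\rho(\si)}\rangle\,a_\si .
\]
The functions $h_n$ and $e_n$ give the permanent and the determinant, and $s_\lambda$ gives the immanant of the irreducible character $\chi^\lambda$. The power sum $p_n$ gives $n$ times the sum of $a_\si$ over the $n$-cycles. We recall the following classical facts \cite{Li,MW,GJ}.

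\begin{proposition}\label{p:Littlewood}
Let $Z=\operatorname{diag}(z_1,\dots,z_n)$, and let $f(ZA)$ be the value of $f$ at the eigenvalues of $ZA$. Then $\Imm_f(A)$ is the coefficient of $z_1\cdots z_n$ in $f(ZA)$. Consequently, for homogeneous $f,g$ with $\deg f+\deg g=n$,
\begin{equation}\label{e:product}
\Imm_{fg}(A)=\sum_{|I|=\deg f}\Imm_f(A[I])\Imm_g(A[I^c]).
\end{equation}
\end{proposition}

\begin{proof}
By linearity we may take $f=p_\rho$, so that $f(ZA)=\prod_j\tr (ZA)^{\rho_j}$. The coefficient of $z_1\cdots z_n$ is a sum over lists of rooted closed walks, of lengths $\rho_1,\rho_2,\dots$, which together visit each index once. Every permutation of type $\rho$ arises from exactly $\langle p_\rho,p_\rho\rangle$ such lists. This proves the first statement. Extracting the same coefficient from $f(ZA)g(ZA)$ gives \eqref{e:product}.
\end{proof}

Put $u_k=k!\,h_k$, and $u_\nu=\prod_ku_{\nu_k}$ for a finite sequence $\nu$ of nonnegative integers. By \eqref{e:product},
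\begin{equation}\label{e:Pu}
n!\,P_\lambda(A)=\Imm_{u_\lambda}(A).
\end{equation}

\subsection{Reduction to two blocks}
We use the usual decomposition of a dominance relation into unit transfers, keeping track of the sizes involved.

\begin{lemma}\label{l:reduction}
Let $\lambda\preceq\mu$ be distinct partitions of $n$. Then $n!\,(P_\mu(A)-P_\lambda(A))$ is a nonempty sum, with positive integer coefficients, of products of principal permanents with one factor $\Imm_{D_{a,b}}(A[K])$, where $|K|=a+b$. In each term,
\[
a\ge\lambda_i\ge\lambda_{i+1}\ge b\ge1\qquad\text{for some }i .
\]
\end{lemma}

\begin{proof}
Pad both partitions with zeros to length $n$. Consider an integer sequence $\nu\ne\mu$ with sum $n$ such that each $\nu_k$ lies weakly between $\lambda_k$ and $\mu_k$, and each partial sum of $\nu$ is at most the corresponding partial sum of $\mu$. The sequence $\lambda$ has these properties.

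Let $i$ be the least index with $\nu_i\ne\mu_i$, and $j$ the least index with $\nu_j>\mu_j$. Then $\nu_i<\mu_i$ and $i<j$. Hence $a=\nu_i$ and $b=\nu_j$ satisfy $a\ge\lambda_i$ and $1\le b\le\lambda_j\le\lambda_{i+1}$. Let $\nu'$ be obtained by replacing these two entries with $a+1$ and $b-1$. For $i\le k<j$, the $k$th partial sum of $\nu$ is strictly smaller than that of $\mu$. So $\nu'$ satisfies the same bounds as $\nu$, and it is closer to $\mu$. Moreover,
\[
u_{\nu'}-u_\nu=a!\,(b-1)!\;D_{a,b}\prod_{k\ne i,j}u_{\nu_k}.
\]
Starting from $\lambda$, we reach $\mu$ in finitely many steps. Adding these identities and applying \eqref{e:product} and \eqref{e:Pu} proves the lemma.
\end{proof}

\section{Two-row immanants}

In this section $n=a+b$ with $a\ge b\ge0$.

\subsection{A trace on a weight space}
Let $(\pi,U^\lambda)$ be the irreducible polynomial representation of $\mathrm{GL}_n$ of highest weight $\lambda\vdash n$, extended to all $n\times n$ matrices. Let $\mathcal P$ be the projection onto its weight space of weight $(1^n)$. Since $\tr\pi(ZA)=s_\lambda(ZA)$, Proposition \ref{p:Littlewood} gives Kostant's formula \cite{Ko}
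\begin{equation}\label{e:Kostant}
\Imm_{s_\lambda}(A)=\tr\bigl(\mathcal P\,\pi(A)\,\mathcal P\bigr).
\end{equation}
Stembridge \cite{St} proved that this immanant is nonnegative on totally nonnegative matrices. For two rows we need the following more precise statement.

\begin{proposition}\label{p:tworow}
The immanant $\Imm_{s_{(a,b)}}(A)$ is a polynomial with nonnegative integer coefficients in the entries and the $2\times2$ minors of $A$.
\end{proposition}

\begin{proof}
In $\CC[x_1,\dots,x_n,y_1,\dots,y_n]$ put
\[
\delta_{ij}=x_iy_j-x_jy_i\quad(1\le i<j\le n),\qquad \delta_{0j}=x_j\quad(1\le j\le n).
\]
Let $A$ act by the substitution $x_j\mapsto\sum_ia_{ij}x_i$, $y_j\mapsto\sum_ia_{ij}y_i$. The module $U^{(a,b)}$ is spanned by the monomials with $b$ factors $\delta_{ij}$, $i\ge1$, and $a-b$ factors $\delta_{0j}$. Such a monomial is \emph{noncrossing} if it has no factor $\delta_{ik}\delta_{jl}$ with $0\le i<j<k<l$. By the theorem of Rumer, Teller and Weyl (see \cite{KR}), the noncrossing monomials form a basis. It consists of weight vectors.

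For $0\le i<j<k<l\le n$ we have the Pl\"ucker relation
\[
\delta_{ik}\delta_{jl}=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}.
\]
Place $0,1,\dots,n$ in order on a circle and draw $\delta_{ij}$ as a chord. Each term on the right has smaller total chord length than the left side. Therefore every monomial is a nonnegative integer combination of noncrossing ones.

The action of $A$ on the factors is
\[
\delta_{0j}\mapsto\sum_i a_{ij}\,\delta_{0i},\qquad
\delta_{kl}\mapsto\sum_{1\le i<j\le n}(a_{ik}a_{jl}-a_{il}a_{jk})\,\delta_{ij}\quad(k\ge1).
\]
Hence every matrix coefficient of $\pi(A)$ in the noncrossing basis is a polynomial of the required kind. By \eqref{e:Kostant}, the immanant is a sum of some of these coefficients.
\end{proof}

\subsection{A primitive idempotent}
Assume $b\ge1$, and put
\[
\omega(s)=(-1)^s\binom as^{-1},\qquad 0\le s\le b .
\]
This is a classical spherical function of the pair $(\Sym_n,\Sym_a\times\Sym_b)$. The next formula is the two-row case of an exchange expansion used in \cite[Section 2.3]{Sra}; we include a short proof.

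\begin{lemma}\label{l:character}
For every $\si\in\Sym_n$,
\begin{equation}\label{e:character}
(a+1)\chi^{(a,b)}(\si)=(a-b+1)\sum_{|I|=a}\omega\bigl(|\si(I)\setminus I|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the permutation module on the $b$-subsets of $[n]$. It is multiplicity free, and its constituent of shape $(a,b)$ is the kernel of the map $\partial J=\sum_{j\in J}(J\setminus\{j\})$. This constituent has dimension $\binom nb\frac{a-b+1}{a+1}$. Let $\mathcal E$ be the primitive idempotent of $\operatorname{End}_{\Sym_n}(M)$ projecting onto it.

Define an equivariant operator by $\Omega J=\sum_{J'}\omega(|J\setminus J'|)J'$. If $|K|=b-1$ and $|J\setminus K|=s+1$, the coefficient of $K$ in $\partial\Omega J$ is
\[
(s+1)\omega(s)+(a-s)\omega(s+1)=0 .
\]
Thus $\partial\Omega=0$, and $\Omega$ is a multiple of $\mathcal E$. Since $\tr\Omega=\binom nb$, we obtain $(a-b+1)\Omega=(a+1)\mathcal E$. Compose with $\si$, take the trace, and put $I=J^c$.
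\end{proof}

\section{Barrett--Johnson inequalities for nonnegative matrices}

\subsection{Monotonicity in the dominance order}

\begin{theorem}\label{t:main}
Let $\lambda\preceq\mu$ be partitions of $n$. Then $n!\,(P_\mu(A)-P_\lambda(A))$ is a polynomial with nonnegative integer coefficients in the entries and the $2\times2$ minors of $A$. The inequality $P_\lambda(A)\le P_\mu(A)$ holds in each of the following cases:
\begin{enumerate}
\item the entries and the $2\times2$ minors of $A$ are nonnegative, for instance when $A$ is totally nonnegative;
\item $A$ is symmetric positive semidefinite with nonnegative entries.
\end{enumerate}
In both cases it is strict if $\lambda\ne\mu$ and all entries of $A$ are positive.
\end{theorem}

The proof rests on the following identity.

\begin{lemma}\label{l:Newton}
For $a\ge b\ge1$,
\begin{equation}\label{e:Newton}
D_{a,b}=\sum_{k=2}^{a+1}\ \sum_{j=\max(0,\,b-k+1)}^{\min(b-1,\,a+1-k)}p_k\,s_{(a+b-k-j,\,j)} .
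\end{equation}
\end{lemma}

\begin{proof}
Apply Newton's identity $mh_m=\sum_{k=1}^m p_kh_{m-k}$ with $m=a+1$ and with $m=b$. This gives
\[
D_{a,b}=\sum_{k=1}^{a+1}p_k\,\bigl(h_{a+1-k}h_{b-1}-h_ah_{b-k}\bigr).
\]
The term $k=1$ vanishes. Let $k\ge2$ and $N=a+b-k$. By the Pieri rule,
\[
h_{a+1-k}h_{b-1}=\sum_{j=0}^{\min(b-1,\,a+1-k)}s_{(N-j,j)},\qquad
h_ah_{b-k}=\sum_{j=0}^{b-k}s_{(N-j,j)},
\]
where the second sum is empty if $k>b$. Since $b-k<\min(b-1,a+1-k)$, subtraction gives \eqref{e:Newton}.
\end{proof}

For example, $D_{2,2}=3h_3h_1-2h_2^2=p_2s_{(1,1)}+p_3s_{(1)}$.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemmas \ref{l:reduction} and \ref{l:Newton} and the product rule \eqref{e:product}, the difference $n!\,(P_\mu(A)-P_\lambda(A))$ is a nonnegative integer combination of products with factors of three kinds:
\[
\per A[I],\qquad \Imm_{p_k}(A[I]),\qquad \Imm_{s_{(c,j)}}(A[I]).
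\]
The first two are polynomials with nonnegative integer coefficients in the entries. Applying Proposition \ref{p:tworow} to the third proves the first assertion and case (1). In case (2), factors of the third kind are nonnegative by Schur's theorem \cite{S}, which states that $\Imm_{s_\nu}(B)\ge\chi^\nu(1)\det B\ge0$ for positive semidefinite $B$.

Finally, the term $k=a+1$ of \eqref{e:Newton} is $p_{a+1}h_{b-1}$. Its immanant is positive on matrices with positive entries, which gives the strict inequality.
\end{proof}

\begin{corollary}
Let $A$ be as in Theorem \ref{t:main}(1) or (2), with $\per A>0$. Choose $\si\in\Sym_n$ with probability $a_\si/\per A$, and independently a uniform $b$-subset $I$ of $[n]$. Then the probability that $\si(I)=I$ is nonincreasing in $b$ for $0\le b\le n/2$.
\end{corollary}

\begin{proof}
This probability equals $P_{(n-b,b)}(A)/\per A$.
\end{proof}

\begin{remark}
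McNulty \cite{McN} proved that $\Imm_f$ is a nonnegative combination of the Kazhdan--Lusztig immanants of \cite{RS} whenever $f$ lies in the semiring generated by the Schur functions and the monomial functions of hook shape. As $p_k=m_{(k)}$, Lemma \ref{l:Newton} shows that $P_\mu-P_\lambda$ has this property for $\lambda\preceq\mu$.
\end{remark}

\subsection{Pairs outside the dominance order}
On the all-ones matrix we have $P_\lambda=\lambda!$. Hence, among partitions with at most two parts, \eqref{e:main} holds for all totally nonnegative matrices if and only if $\lambda\preceq\mu$. In general the converse of Theorem \ref{t:main} fails. A similar phenomenon for normalized complete symmetric polynomials was found by Heaton and Shankar \cite{HS}.

\begin{proposition}\label{p:converse}
Let $n\ge8$, $\lambda=(3,1^{n-3})$ and $\mu=(2^4,1^{n-8})$. These partitions are incomparable in the dominance order, yet $P_\lambda(A)\le P_\mu(A)$ for every totally nonnegative and every Hermitian positive semidefinite matrix $A$.
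\end{proposition}

\begin{proof}
The partition $\lambda$ has both a larger first part and more parts than $\mu$, so the two are incomparable. We have $u_2=p_1^2+p_2$, $u_3=p_1^3+3p_1p_2+2p_3$ and
\[
p_1^2p_2-2p_1p_3+p_2^2=4m_{(2,2)}+2m_{(2,1,1)}.
\]
It follows that
\[
u_\mu-u_\lambda=p_1^{n-8}\Bigl(p_1^4\bigl(4m_{(2,2)}+2m_{(2,1,1)}\bigr)+5p_1^4p_2^2+4p_1^2p_2^3+p_2^4\Bigr).
\]
Both classes of matrices are closed under taking principal submatrices, and the immanants of $p_1$ and $p_2$ are nonnegative on both. By \eqref{e:product} it remains to treat the two monomial functions on a $4\times4$ matrix $B=(b_{ij})$ in either class. Write $B[I,J]$ for the submatrix with rows $I$ and columns $J$. The identities $m_{(2,2)}=(p_2^2-p_4)/2$ and $m_{(2,1,1)}=e_1e_3-4e_4$ give the formulas of Stembridge \cite{St2}
\begin{align*}
\Imm_{m_{(2,2)}}(B)&=\sum_{|I|=2}\det B[I,I^c]\,\det B[I^c,I],\\
\Imm_{m_{(2,1,1)}}(B)&=\sum_{i=1}^4\bigl(b_{ii}\det B[\{i\}^c]-\det B\bigr).
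\end{align*}
Each term of the first sum is a product of nonnegative minors or a squared modulus. Each term of the second is nonnegative by Fischer's inequality, which also holds for totally nonnegative matrices \cite{FJ}.
\end{proof}

\section{Barrett--Johnson inequalities for Hermitian matrices}

In this section $A$ is Hermitian positive semidefinite of rank $r\ge1$, with no condition on the signs of its entries.

\begin{theorem}\label{t:psd}
Let $\lambda\vdash n$ satisfy $\lambda_i-\lambda_{i+1}\ge\min(\lambda_{i+1},r)-2$ for all $i$. Then $P_\lambda(A)\le P_\mu(A)$ for every $\mu\succeq\lambda$.
\end{theorem}

The hypothesis holds for every $\lambda$ if $r\le2$, and for every $\lambda$ with distinct parts if $r=3$. In any rank it holds if $\lambda_2\le2$, and for $\lambda=(n-b,b)$ with $b\le(n+2)/3$.

\subsection{Contraction operators}
We give polynomial rings the Fischer inner product, linear in the first argument. The monomials are orthogonal, $\|x^\alpha\|^2=\alpha!$, and $\partial/\partial x_i$ is adjoint to multiplication by $x_i$. This inner product is invariant under unitary changes of variables.

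Choose linear forms $\ell_1,\dots,\ell_n$ in $x_1,\dots,x_r$ with $\langle\ell_i,\ell_j\rangle=a_{ij}$, and put $\ell_I=\prod_{i\in I}\ell_i$. Then $\langle\ell_I,\ell_J\rangle=\per A[I,J]$ for $|I|=|J|$. A bar over a polynomial denotes conjugation of its coefficients. In a second set of variables $y_1,\dots,y_r$, define
\[
\Delta=\sum_{i=1}^r\frac{\partial^2}{\partial x_i\,\partial y_i},\qquad X_I=\ell_I(x)\,\bar\ell_{I^c}(y).
\]
The next lemma is the positivity behind Lieb's inequality \cite{Lieb}.

\begin{lemma}\label{l:Lieb}
For $I\subseteq[n]$ and $s\ge0$,
\[
E_s(I):=\sum_{\si:\ |\si(I)\setminus I|=s}a_\si=\frac1{s!^2}\,\|\Delta^sX_I\|^2 .
\]
\end{lemma}

\begin{proof}
Put $J=I^c$. Since $\Delta(\ell_i(x)\bar\ell_j(y))=a_{ij}$, the Leibniz rule gives
\[
\frac1{s!}\Delta^sX_I=\sum_{K,L}\per A[K,L]\;\ell_{I\setminus K}(x)\,\bar\ell_{J\setminus L}(y),
\]
summed over the $s$-subsets $K\subseteq I$ and $L\subseteq J$. Its squared norm is
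\[
\sum_{K,K',L,L'}\per A[K,L]\,\per A[L',K']\,\per A[I\setminus K,I\setminus K']\,\per A[J\setminus L',J\setminus L].
\]
The summand is the sum of $a_\si$ over the permutations which map $K$, $L'$, $I\setminus K$, $J\setminus L'$ onto $L$, $K'$, $I\setminus K'$, $J\setminus L$, respectively. Each $\si$ with $|\si(I)\setminus I|=s$ occurs exactly once.
\end{proof}

Write $t^{\underline k}=t(t-1)\cdots(t-k+1)$. For $a\ge b\ge1$, introduce the operator
\[
\mathcal R=\sum_{s=0}^b\frac{(-1)^s}{s!\;a^{\underline s}}\,(\Delta^*)^s\Delta^s .
\]

\begin{proposition}\label{p:R}
Let $1\le d\le r$ and $a\ge b+d-2$. Suppose that $X$ is homogeneous of degree $a$ in $x$ and of degree $b$ in $y$, and does not involve $y_{d+1},\dots,y_r$. Then $|\langle\mathcal RX,X\rangle|\le\|X\|^2$.
\end{proposition}

\begin{proof}
On polynomials free of $y_{d+1},\dots,y_r$, only the first $d$ terms of $\Delta$ act. Expand $X$ in monomials in $x_{d+1},\dots,x_r$. This splits every norm $\|\Delta^sX\|^2$ into the corresponding norms of the coefficients, with positive weights independent of $s$. We may therefore work with $d$ pairs of variables, assuming now that $X$ has bidegree $(c,b)$ for some $0\le c\le a$. The parameter $a$ in $\mathcal R$ is unchanged.

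The adjoint $\Delta^*$ is multiplication by $Q=\sum_{i\le d}x_iy_i$, and $[\Delta,Q]$ acts as $m+d$ in total degree $m$. Iterating the orthogonal decomposition $\ker\Delta\oplus\operatorname{im}Q$ shows that the space of bidegree $(c,b)$ is spanned by the polynomials $Q^kH$, where $0\le k\le\min(c,b)$, $H$ has bidegree $(c-k,b-k)$, and $\Delta H=0$. For such $H$ the commutation relation gives
\[
\Delta(Q^jH)=j\,(c+b-2k+d+j-1)\,Q^{j-1}H\qquad(j\ge1).
\]
Put $N=c+b+d-1-k\ge0$. Then $Q^s\Delta^s(Q^kH)=k^{\underline s}N^{\underline s}\,Q^kH$. By the Chu--Vandermonde identity, $Q^kH$ is an eigenvector of $\mathcal R$ with eigenvalue
\[
\theta=\sum_{s=0}^k(-1)^s\binom ks\frac{N^{\underline s}}{a^{\underline s}}
=\frac{(a-N)^{\underline k}}{a^{\underline k}} .
\]

If $N\le a$, then $a-N$ is an integer between $0$ and $a$, so $0\le\theta\le1$. If $N>a$ and $k\ge1$, then $(a-N)^{\underline k}=(-1)^kt^{\underline k}$, where
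\[
t=N-a+k-1=b+d-2-(a-c)
\]
is an integer with $0\le t\le a$. Hence $|\theta|\le1$. For $k=0$ we have $\theta=1$. As $\mathcal R$ is self-adjoint, the proposition follows.
\end{proof}

\subsection{The proof of Theorem \ref{t:psd}}
Suppose first that $n=a+b$ with $a\ge b\ge1$. Since $h_{a+1}h_{b-1}=h_ah_b-s_{(a,b)}$, we have
\begin{equation}\label{e:Dschur}
D_{a,b}=(a-b+1)h_ah_b-(a+1)s_{(a,b)}.
\end{equation}
By \eqref{e:product}, the immanant of $h_ah_b$ is $\sum_{|I|=a}\|X_I\|^2$. By Lemma \ref{l:Lieb}, $\sum_s\omega(s)E_s(I)=\langle\mathcal RX_I,X_I\rangle$. Therefore Lemma \ref{l:character} gives
\begin{equation}\label{e:DR}
\Imm_{D_{a,b}}(A)=(a-b+1)\sum_{|I|=a}\Bigl(\|X_I\|^2-\langle\mathcal RX_I,X_I\rangle\Bigr).
\end{equation}

Fix $I$ and put $d=\min(b,r)$. The $b$ forms $\ell_j$, $j\in I^c$, span a space of dimension at most $d$. After a unitary change of variables, which leaves $A$ and hence all $E_s(I)$ unchanged, they involve only $x_1,\dots,x_d$. Proposition \ref{p:R} then shows that the corresponding term of \eqref{e:DR} is nonnegative when $a\ge b+d-2$. Consequently,
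\begin{equation}\label{e:Dpsd}
\Imm_{D_{a,b}}(A)\ge0\qquad\text{if }a\ge b+\min(b,r)-2 .
\end{equation}

Now let $n$ be arbitrary, and consider a factor $\Imm_{D_{a,b}}(A[K])$ in Lemma \ref{l:reduction}. The matrix $A[K]$ is positive semidefinite of rank at most $r$, and for some $i$,
\[
a\ge\lambda_i\ge\lambda_{i+1}+\min(\lambda_{i+1},r)-2\ge b+\min(b,r)-2 .
\]
So this factor is nonnegative by \eqref{e:Dpsd}. The other factors are principal permanents, which are squared norms. This proves the theorem. \qed

\medskip
James and Liebeck \cite{JL} proved that a normalized two-row immanant of a positive semidefinite matrix is at most the permanent. In view of \eqref{e:FL}, the following bound sharpens their inequality in the stated range.

\begin{corollary}
Let $n=a+b$ with $a\ge b\ge1$. If $a\ge b+\min(b,r)-2$, or if $A$ has nonnegative entries, then
\[
\frac{\Imm_{s_{(a,b)}}(A)}{\chi^{(a,b)}(1)}\le P_{(a,b)}(A).
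\]
\end{corollary}

\begin{proof}
We have $(a+1)\chi^{(a,b)}(1)=(a-b+1)\binom nb$. By \eqref{e:Dschur}, the inequality is therefore equivalent to $\Imm_{D_{a,b}}(A)\ge0$. This follows from \eqref{e:Dpsd} in the first case. In the second it is Theorem \ref{t:main}(2) for $(a,b)\preceq(a+1,b-1)$.
\end{proof}

\subsection{Multinomial block sizes}
For $t=(t_1,\dots,t_m)$ with $t_j\ge0$, put
\[
F_A(t)=\sum_{(I_1,\dots,I_m)}\ \prod_{j=1}^m t_j^{|I_j|}\per A[I_j],
\]
where the ordered set partitions of $[n]$ may have empty blocks. If $\sum_jt_j=1$, then $F_A(t)$ is the expectation of $P_\nu(A)$ when the block sizes $\nu$ are multinomial with parameter $t$.

\begin{theorem}\label{t:convex}
For every Hermitian positive semidefinite matrix $A$, the function $F_A$ is Schur convex. That is, $F_A(t)\le F_A(t')$ whenever $t'$ majorizes $t$.
\end{theorem}

\begin{proof}
The function $F_A$ is symmetric, and majorization is generated by moving two coordinates apart while keeping their sum fixed. The other blocks contribute nonnegative factors. By homogeneity it therefore suffices to show that $F_A(1+\tau,1-\tau)$ is nondecreasing for $0\le\tau\le1$.

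The matrix $T=\left(\begin{smallmatrix}1&\tau\\ \tau&1\end{smallmatrix}\right)$ has eigenvalues $1\pm\tau$. Hence the coefficient of $a_\si$ in $F_A(1+\tau,1-\tau)$ is
\[
\prod_{C\text{ cycle of }\si}\tr T^{|C|}
=\sum_{c:[n]\to\{1,2\}}\ \prod_{i=1}^nT_{c(i),c(\si(i))}
=\sum_{I\subseteq[n]}\tau^{2|\si(I)\setminus I|}.
\]
Thus $F_A(1+\tau,1-\tau)=\sum_I\sum_s\tau^{2s}E_s(I)$, and all $E_s(I)$ are nonnegative by Lemma \ref{l:Lieb}.
\end{proof}

\begin{remark}
The function $F_A$ occurs as a bunching probability of identically prepared bosons. In that setting, Geller and Knill \cite{GK} proved Schur convexity after averaging over a Haar-random interferometer. Theorem \ref{t:convex} applies to each matrix separately.
\end{remark}

\end{document}
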